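\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
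\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}

\title{Borel-Weil-Bott theorems for Brill-Noether varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the representations whose dimensions count linear series on a curve are spaces of sections on Brill-Noether varieties. For a smooth curve with ramification imposed at any number of points, we give an explicit isomorphism from a tensor multiplicity space of $\GL_{r+1}$ to the sections of a tautological bundle, and we compute the higher cohomology. The only hypothesis is that the variety has the expected dimension. This extends to every genus a link between Schubert calculus and representation theory found in genus zero by Belkale and by Mukhin-Tarasov-Varchenko. On a general curve, we deduce the cohomology of general twists of all tautological line bundles in two opposite chambers. For special linear series, the tableau count of Chan-Pflueger is the dimension of one of these cohomology groups, which we filter by skew Specht modules.
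\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Consider a smooth projective curve $X$ of genus $g$ with $n\ge0$ distinct marked points $p_1,\ldots,p_n$. Let $r,d\ge 0$ be integers, and let $\bal=(\alpha^1,\ldots,\alpha^n)$ be a tuple of nondecreasing sequences $\alpha^i=(\alpha^i_0,\ldots,\alpha^i_r)$ of nonnegative integers. We identify such sequences with partitions having at most $r+1$ parts. Put
$$s=g-d+r,\qquad \rho=\rho(\bal)=g-(r+1)s-\textstyle\sum_i|\alpha^i|.$$

\begin{definition}\label{def:flagged}
A \emph{flagged linear series} is a linear series $(L,V)$ on $X$ of rank $r$ and degree $d$, together with complete flags $V=F^i_0\supset\cdots\supset F^i_r\supset F^i_{r+1}=0$ for $1\le i\le n$, such that the sections in $F^i_j$ vanish to order at least $\alpha^i_j+j$ at $p_i$. The scheme of flagged linear series is denoted $\tG$.
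\end{definition}

\noindent When $n=0$, this is $G^r_d(X)$; see \cite{acgh} for background. In general, forgetting the flags maps $\tG$ onto the scheme $G$ of linear series with ramification at least $\alpha^i$ at $p_i$. This map is an isomorphism over the locus where the ramification is exactly $\bal$.

When $\rho=0$ and the pointed curve is general, the number of points of $G$ is the dimension of a representation. With no marked points it is Castelnuovo's number, the dimension of the Specht module of $S_g$ for an $(r+1)\times s$ rectangle. With two marked points it is the dimension of a skew Specht module. Chan and Pflueger \cite{cp} carried the latter count to all $\rho$, proving that $\pm\chi(G,\cO_G)$ is a number of standard set-valued tableaux. Anderson, Chen and Tarasca \cite{act} gave a determinantal formula for the same invariant. These results are equalities of integers, obtained by degenerating the curve or by computing characteristic classes. They leave open whether a given curve produces the representations themselves. We show that it does.

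The scheme $\tG$ carries a tautological bundle $\cV$ with fiber $V$, and line bundles $\cQ^i_j$ with fibers $F^i_j/F^i_{j+1}$. Set
$$\cM=(\det\cV)^{-s}\otimes\bigotimes_{i,j}(\cQ^i_j)^{-\alpha^i_j}.$$
Let $J=\Pic^d(X)$, and let $\cL$ be a Poincar\'e bundle on $X\times J$ whose restrictions $\cL_x$ to $\{x\}\times J$ lie in $\Pic^0(J)$. For a divisor $A=\sum m_x x$ on $X$, write $\cL_A=\bigotimes\cL_x^{m_x}$.

\begin{definition}\label{def:mult}
Let $U=k^{r+1}$, let $\nu$ be a partition with at most $r+1$ parts, and put $m=g-\rho+|\nu|$. If $m\ge0$, the \emph{multiplicity space} is the representation of $S_m$ given by
$$I(\bal,\nu)=\Hom_{\GL(U)}\Big((U^*)^{\otimes m},\ (\det U^*)^{s}\otimes\Sch_\nu U^*\otimes\bigotimes_i\Sch_{\alpha^i}U^*\Big),$$
where $\Sch$ denotes a Schur functor. We write $I(\bal)$ when $\nu=0$.
\end{definition}

Evaluation at $z\in X$ is a section $\ev_z$ of $\cV^*\otimes\cL_z$. Suppose $A=z_1+\cdots+z_m$. We may apply an element of $I(\bal,\nu)$ to $\ev_{z_1}\otimes\cdots\otimes\ev_{z_m}$, and then project each $\Sch_{\alpha^i}\cV^*$ onto its quotient $\bigotimes_j(\cQ^i_j)^{-\alpha^i_j}$. This defines a linear map
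$$\Psi_A\colon I(\bal,\nu)\longrightarrow H^0(\tG,\cM\otimes\Sch_\nu\cV^*\otimes\cL_A).$$

\begin{thm}\label{thm:main}
Let $(X,p_1,\ldots,p_n)$ be any pointed curve for which $\dim\tG\le\rho$. Suppose $|\nu|\le\rho$, let $A$ be a divisor of degree $m=g-\rho+|\nu|$, and put $\cW=\cM\otimes\Sch_\nu\cV^*\otimes\cL_A$.
\begin{enumerate}
\item If $h^0(X,A)=0$, then $H^q(\tG,\cW)=0$ for all $q$.
\item If $A$ is a sum of $m$ distinct unmarked points and $h^0(X,A)=1$, then $\Psi_A$ is an isomorphism, and for all $q$,
$$H^q(\tG,\cW)\cong I(\bal,\nu)\otimes\textstyle\bigwedge^qH^1(X,A).$$
In particular, there is no higher cohomology when $|\nu|=\rho$.
\end{enumerate}
\end{thm}

\noindent The dimension hypothesis holds for a general pointed curve (Lemma~\ref{lem:general}), and it allows $\tG$ to be singular or nonreduced. For example, suppose that $s\ge0$ and $\dim G^r_d(X)=\rho$. Let $\lambda$ be a partition of $g$ into $r+1$ parts, each at least $s$. By Schur-Weyl duality, the theorem identifies the Specht module $S^\lambda$ with
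$$H^0\big(G^r_d(X),\ \Sch_\lambda\cV^*\otimes\cL_A\big)$$
for every reduced nonspecial effective divisor $A$ of degree $g$. Every irreducible representation of $S_g$ arises in this way.

When $\rho=0$, each point $x\in\tG$ gives a functional $\psi_x\colon\varphi\mapsto\Psi_A(\varphi)(x)$ on $I(\bal)$, defined up to a scalar.

\begin{corollary}\label{cor:basis}
Suppose that $\rho=0$ and $\tG$ is finite. Each nonspecial divisor $A=z_1+\cdots+z_g$ of distinct unmarked points makes $I(\bal)$ a free module of rank one over the coordinate ring of $\tG$. If $\tG$ is reduced, the functionals $\psi_x$ form a basis of $I(\bal)^*$.
\end{corollary}

\noindent In the reduced case with $n=0$, this has a classical meaning. Each $g^r_d$ maps $z_1,\ldots,z_g$ to a point of $(\PP^r)^g/\!/\SL_{r+1}$. These points form a coordinate simplex of the projective space defined by the multilinear invariants.

Our second theorem treats the line bundles
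$$\cM(\bde)=\cM\otimes\bigotimes_{i,j}(\cQ^i_j)^{-\delta^i_j},\qquad \bde=(\delta^i_j)\in(\ZZ^{r+1})^n.$$
Let $\Lambda$ be the finite set of tuples $\bmu=(\mu^1,\ldots,\mu^n)$ of nondecreasing sequences in $\{0,\ldots,d-r\}^{r+1}$ with $\rho(\bmu)=0$. For $\bmu\in\Lambda$ put
$$c(\bmu)=\prod_{i=1}^n\det\left[\binom{\delta^i_j}{\mu^i_l+l-\alpha^i_j-j}\right]_{0\le j,l\le r}.$$
Here $\binom{e}{t}$ is the coefficient of $y^t$ in the power series $(1+y)^e$.

\begin{thm}\label{thm:chambers}
Let $(X,p_1,\ldots,p_n)$ be a general pointed curve. Fix $\bde$, and let $P\in\Pic^0(J)$ be general.
\begin{enumerate}
\item If all $\delta^i_j\ge0$ and each $\alpha^i+\delta^i$ is nondecreasing, then $\cM(\bde)\otimes P$ has cohomology only in degree $0$.
\item If all $\delta^i_j\le0$ and each $\delta^i$ is nonincreasing, then $\cM(\bde)\otimes P$ has cohomology only in degree $\rho$.
\end{enumerate}
In either case, that cohomology group has a filtration whose quotients are the spaces $I(\bmu)$ for $\bmu\in\Lambda$, each occurring $|c(\bmu)|$ times. For arbitrary $\bde$,
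$$\chi(\tG,\cM(\bde))=\sum_{\bmu\in\Lambda}c(\bmu)\dim I(\bmu).$$
\end{thm}

\noindent So $\cM$ sits at the common vertex of two opposite chambers, like the square root of the canonical bundle in Bott's theorem. When $n=2$ and $d\le g+r$, part (2) applies to the structure sheaf. It shows that the number of tableaux in \cite{cp} is the dimension of a single cohomology group, filtered by skew Specht modules of $S_g$ (Corollary~\ref{cor:cp}).

The closest earlier results are in genus zero. Belkale \cite{belkale} attached a tensor invariant to each point of a transverse Schubert intersection and proved that these invariants form a basis. Mukhin, Tarasov and Varchenko \cite{mtv} identified the coordinate ring of a finite intersection of osculating Schubert varieties with the Bethe algebra of the Gaudin model, and the multiplicity space with its regular representation. Corollary~\ref{cor:basis} gives a basis and a module structure of these kinds in every genus. We do not obtain explicit Hamiltonians. Nor do we decide whether the Gieseker-Petri theorem with imposed ramification \cite{cop} extends to three marked points; our arguments do not need it.

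The proof of Theorem~\ref{thm:main} involves no degeneration. We present $\tG$ as a zero locus, following Kempf and Laksov \cite{kl}, and regard a linear series as an injective map $U\to H^0(L)$ modulo $\GL(U)$. The twist by $\cM$ is exactly what allows the word ``injective'' to be dropped without changing cohomology. This step is an elementary instance of the principle of Teleman \cite{teleman}. For $n=0$ it is closely related to Jiang's Borel-Weil-Bott theorem for derived Grassmannians \cite{jiang}, and similar Koszul calculations on Quot schemes appear in \cite{mos,gls}.

What remains is a tensor power of a Picard complex on $J$. We compute its cohomology from that of the Poincar\'e bundle, by a method that goes back to Kempf's work on Picard bundles \cite{kempf}. The answer is supported on the orderings of the divisor $A$, and this is the source of the symmetric group. Theorem~\ref{thm:chambers} then follows from a recursion modeled on the nonintersecting paths of Gessel and Viennot \cite{gv}.

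\section{Preliminaries}

\subsection{Notation}

The following symbols are used along with those of the introduction.
\begin{eqnarray*}
B&=&\Fl(U)^n,\mbox{ with tautological flags $F^i_\bullet$ and quotients $\cQ^i_j=F^i_j/F^i_{j+1}$.}\\
\cO(\bga)&=&\textstyle\bigotimes_{i,j}(\cQ^i_j)^{-\gamma^i_j},\mbox{ for }\bga\in(\ZZ^{r+1})^n.\\
\ba&=&(a^1,\ldots,a^n)\mbox{ is a tuple of nondecreasing sequences in }\ZZ_{\ge0}^{r+1}.\\
&&\mbox{(orders of vanishing, with repetitions allowed)}\\
\rho_{\ba}&=&g-(r+1)s-\textstyle\sum_{i,j}(a^i_j-j).\\
\pi&&\mbox{is any projection that forgets a factor $X$.}
\end{eqnarray*}
We say that $\ba$ \emph{belongs to} $\bal$ if $a^i_j=\alpha^i_j+j$ for all $i,j$. In that case $\rho_{\ba}=\rho(\bal)$.

For a nondecreasing sequence of integers $\gamma$, the representation $\Sch_\gamma U^*$ has highest weight $(\gamma_r,\ldots,\gamma_0)$ as a representation of $\GL(U^*)$. We call a representation \emph{polynomial} if all of its irreducible summands have $\gamma_0\ge0$. Tensor products of polynomial representations are polynomial. Pullbacks are usually omitted from the notation, and the cohomology of a complex means its hypercohomology.

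\subsection{Flagged linear series}\label{ss:construction}

Choose a divisor $D$ consisting of $b$ distinct unmarked points, with $d+b\ge2g-1$ and $b\ge s$. When a divisor $A$ is under discussion, we take $D$ disjoint from it. Put $\cH=\pi_*\cL(D)$ and $\cH'=\pi_*(\cL(D)|_D)$. Then $\cH$ is a vector bundle on $J$ of rank $r+1+b-s$, and $\cH'$ is a sum of $b$ line bundles. The complex
$$\bH=[\cH\to\cH'],$$
in degrees $0$ and $1$, represents $R\pi_*\cL$.

On $X\times B$, let $\cE_{\ba}\subseteq U^*\otimes\cO$ be the sheaf of maps $f\colon U\otimes\cO\to\cO$ whose restriction to $F^i_j$ vanishes to order at least $a^i_j$ at $p_i$, for all $i$ and $j$. Let $t$ be a coordinate at $p_i$, and choose locally on $B$ a frame $e_0,\ldots,e_r$ with $F^i_j=\langle e_j,\ldots,e_r\rangle$. Near $p_i$, the sheaf $\cE_{\ba}$ is then free on the sections $t^{a^i_j}e_j^*$. On $J\times B$, define vector bundles
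$$\cA=U^*\otimes\cH,\qquad \cB_{\ba}=\pi_*\big((U^*\otimes\cL(D))/(\cE_{\ba}\otimes\cL)\big).$$
The natural map gives a $\GL(U)$-equivariant complex $\bE=[\cA\to\cB_{\ba}]$ representing $R\pi_*(\cE_{\ba}\otimes\cL)$. By the local description,
\begin{equation}\label{eq:B}
\cB_{\ba}=(U^*\otimes\cH')\oplus\cN_{\ba}.
\end{equation}
Here $\cN_{\ba}$ has an equivariant filtration with $a^i_j$ quotients of the form $(\cQ^i_j)^{-1}\otimes\cL_{p_i}$ for each $(i,j)$, and no others.

Let $T$ be the total space of $\cA$. Its points consist of a line bundle $L$, a point of $B$, and a map $f\colon U\to H^0(L(D))$. Let $T^\circ$ be the open set where $f$ is injective. Then $T^\circ$ is a $\GL(U)$-torsor over a smooth projective variety $Y$, the $n$-fold fiber power of the flag bundle of the tautological subbundle $\cV$ on $\Gr(r+1,\cH)$. Equivariant bundles on $J\times B$ descend to $Y$. We keep their names, except that $U$ descends to $\cV$.

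The map $\cA\to\cB_{\ba}$ defines a section of $\cB_{\ba}$ on $T$, and hence on $Y$. Let
$$K_{\ba}=\big[\cdots\to\textstyle\bigwedge^2\cB_{\ba}^*\to\cB_{\ba}^*\to\cO_Y\big]$$
be its Koszul complex. A dimension count gives $\dim Y-\operatorname{rank}\cB_{\ba}=\rho_{\ba}$. When $\ba$ belongs to $\bal$, the zero scheme of the section is $\tG$; it represents the functor of flagged linear series, so it is independent of $D$. If moreover $\dim\tG\le\rho$, then the section is regular and $K_{\ba}$ resolves $\cO_{\tG}$.

We use the Brill-Noether theorem of Eisenbud and Harris in the following form.

\begin{thm}[{\cite[Theorem 4.5]{eh}}]\label{thm:eh}
For a general pointed curve and every $\bal$, the scheme $G$ is empty or has pure dimension $\rho(\bal)$. In particular it is empty if $\rho(\bal)<0$.
\end{thm}

\begin{lemma}\label{lem:general}
For a general pointed curve, $\dim\tG\le\rho$, and the forgetful map $\phi\colon\tG\to G$ satisfies $R\phi_*\cO_{\tG}=\cO_G$.
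\end{lemma}

\begin{proof}
Let $\ba$ belong to $\bal$, and consider a series with vanishing sequences exactly $v^i_0<\cdots<v^i_r$. Choosing $F^i_r,F^i_{r-1},\ldots$ in turn exhibits its fiber under $\phi$ as a tower of projective bundles, of dimension
$$\#\{(i,l,j):l<j,\ a^i_j\le v^i_l\}\le\textstyle\sum_{i,l}(v^i_l-a^i_l).$$
By Theorem~\ref{thm:eh}, such series form a family of dimension at most $\rho-\sum(v^i_l-a^i_l)$. So $\dim\tG\le\rho$.

Let $\Omega_i$ be the variety of maps $U\to k[t]/(t^{a^i_r})$ that have rank at most $j$ modulo $t^{a^i_j}$, for all $j$. This is a matrix Schubert variety, so it is Cohen-Macaulay with rational singularities \cite{fulton,ramanathan}. Adding a flag gives a resolution $\widetilde\Omega_i\to\Omega_i$, whose source is a vector bundle over $\Fl(U)$. Locally on $\Gr(r+1,\cH)$, restriction to $D$ and jets at the $p_i$ express $G$ and $\tG$ as pullbacks of $\{0\}\times\prod\Omega_i$ and $\{0\}\times\prod\widetilde\Omega_i$. Both pullbacks have the expected dimension, so they are Tor-independent. The second claim follows by base change.
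\end{proof}

\subsection{Bott's theorem}

We need two consequences of Bott's theorem, for which see \cite[\S4.1]{weyman}.

\begin{lemma}\label{lem:flag}
If $\gamma^i_j\ge-j$ for all $i,j$, then every $H^q(B,\cO(\bga))$ is a polynomial representation. If each $\gamma^i$ is nondecreasing, then $H^0(B,\cO(\bga))=\bigotimes_i\Sch_{\gamma^i}U^*$ and there is no higher cohomology.
\end{lemma}

\begin{proof}
By the K\"unneth formula we may take $n=1$. Bott's theorem says that all cohomology vanishes if two of the numbers $\gamma_j+j$ agree. Otherwise there is one nonzero group, namely $\Sch_{\gamma'}U^*$, where $(\gamma'_j+j)$ is the increasing rearrangement of $(\gamma_j+j)$. Its degree is the number of inversions. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:grass}
Let $H$ be a vector space of dimension $r+1+h$, and let $\gamma$ be nondecreasing with $\gamma_0\ge-h$. Restriction to the injective maps gives an isomorphism
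$$R\Gamma\big(\Hom(U,H),\cO\otimes\Sch_\gamma U^*\big)^{\GL(U)}\longrightarrow R\Gamma\big(\Gr(r+1,H),\Sch_\gamma\cV^*\big).$$
\end{lemma}

\begin{proof}
The Cauchy formula gives $\Sym(U\otimes H^*)=\bigoplus_\lambda\Sch_\lambda U\otimes\Sch_\lambda H^*$, where $\lambda$ runs over partitions. So the source is $\Sch_\gamma H^*$ in degree $0$ if $\gamma_0\ge0$, and it is zero otherwise.

Bott's theorem computes the target from the sequence
$$(0,1,\ldots,h-1,\ \gamma_0+h,\ldots,\gamma_r+r+h).$$
If $-h\le\gamma_0<0$, this sequence has a repetition, so the target is zero. If $\gamma_0\ge0$, the target is $\Sch_\gamma H^*$ in degree $0$. Restriction to a dense open set is injective, so it is then bijective.
\end{proof}

\section{Cohomology on the Picard variety}\label{sec:picard}

In this section $A$ is a divisor of degree $m\ge0$, of one of the two kinds in Theorem~\ref{thm:main}:
\begin{enumerate}
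\item $h^0(A)=0$; or
\item $A=z_1+\cdots+z_m$ is a sum of distinct unmarked points, and $h^0(A)=1$.
\end{enumerate}
Let $Z\subset X^m$ be empty in the first case. In the second, let $Z$ be the set of $m!$ orderings of $A$. On $X^m\times J$ consider the line bundle $\cG=\cL^{\boxtimes m}\otimes\cL_A^{-1}$, and put $\cD=R\pr_{X^m*}\cG$.

\begin{lemma}\label{lem:delta}
The complex $\cD$ is supported on $Z$. At each point of $Z$, its cohomology sheaf in degree $g-q$ is the skyscraper $\bigwedge^qH^1(X,A)^*$.
\end{lemma}

\begin{proof}
Choose an origin on $J$, and let $\mathcal{P}$ be the Poincar\'e bundle on $\Pic^0(J)\times J$. The derived pushforward of $\mathcal{P}$ to $\Pic^0(J)$ is $k(0)[-g]$, where $k(0)$ is the skyscraper at the origin \cite[\S13]{mumford}. By autoduality of the Jacobian, $\xi\mapsto\cL_\xi$ is an isomorphism $\Pic^0(X)\to\Pic^0(J)$. Under this isomorphism, $\cG$ is classified by the Abel-Jacobi map
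$$u\colon X^m\to\Pic^0(X),\qquad (x_1,\ldots,x_m)\mapsto\cO(x_1+\cdots+x_m-A).$$
So $\cG$ agrees with $(u\times1)^*\mathcal{P}$ up to a line bundle from $X^m$. By base change, $\cD$ agrees with $Lu^*k(0)[-g]$ up to the same line bundle. Its support is therefore $u^{-1}(0)=Z$.

At a point of $Z$, the differential of $u$ is the coboundary $H^0(\cO_A(A))\to H^1(\cO_X)$. It is injective because $h^0(A)=1$, and its cokernel is $H^1(X,A)$. So in suitable formal coordinates, $u$ is the inclusion of a linear subspace with normal space $H^1(X,A)$. Pulling back the Koszul resolution of $k(0)$ gives the stated sheaves.
\end{proof}

For $z\notin D$, evaluation is a section $\ev_z$ of $\cH^*\otimes\cL_z$. The dual complex $\bH^\vee$ ends with $\cH^*$ in degree $0$. Hence each ordering $w=(w_1,\ldots,w_m)\in Z$ gives a class
$$\ev_w=\ev_{w_1}\otimes\cdots\otimes\ev_{w_m}\in H^0\big(J,(\bH^\vee)^{\otimes m}\otimes\cL_A\big).$$

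\begin{proposition}\label{prop:regular}
In case (1), the complex $(\bH^\vee)^{\otimes m}\otimes\cL_A$ has no cohomology on $J$. In case (2), there are isomorphisms of $S_m$-representations
$$H^q\big(J,(\bH^\vee)^{\otimes m}\otimes\cL_A\big)\cong k[S_m]\otimes\textstyle\bigwedge^qH^1(X,A),$$
and the classes $\ev_w$ for $w\in Z$ form a basis of $H^0$.
\end{proposition}

\begin{proof}
The canonical bundle of $J$ is trivial. By Serre duality and the K\"unneth formula, the group in question is dual to
$$H^{g-q}(J,\bH^{\otimes m}\otimes\cL_A^{-1})=H^{g-q}(X^m\times J,\cG)=H^{g-q}(X^m,\cD).$$
By Lemma~\ref{lem:delta}, this is a sum of copies of $\bigwedge^qH^1(X,A)^*$ indexed by $Z$. The action of $S_m$ comes from its action on $X^m$, so in case (2) it permutes the summands simply transitively.

For $q=0$, pairing with $\ev_w$ is the restriction map
$$H^g(X^m\times J,\cG)\to H^g(\{w\}\times J,\cO)\cong k.$$
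Top direct images commute with base change, so this map is the projection onto the summand indexed by $w$. The classes $\ev_w$ are therefore a basis.
\end{proof}

The decomposition \eqref{eq:B} gives a map of complexes $\bE\to U^*\otimes\bH$, which represents the map induced by the inclusion $\cE_{\ba}\subseteq U^*\otimes\cO$. The next statement lets us ignore the difference between these complexes.

\begin{proposition}\label{prop:forget}
For every vector bundle $\cR$ on $B$, the induced map
$$R\Gamma\big(J\times B,(U\otimes\bH^\vee)^{\otimes m}\otimes\cL_A\otimes\cR\big)\longrightarrow R\Gamma\big(J\times B,(\bE^\vee)^{\otimes m}\otimes\cL_A\otimes\cR\big)$$
is an isomorphism.
\end{proposition}

\begin{proof}
Put $\cR'=\cR^*\otimes\omega_B$. By Serre duality, the K\"unneth formula and the projection formula, the dual map is
$$R\Gamma\big(X^m\times B,\cE_{\ba}^{\boxtimes m}\otimes\cD\otimes\cR'\big)\longrightarrow R\Gamma\big(X^m\times B,(U^*)^{\otimes m}\otimes\cD\otimes\cR'\big).$$
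The inclusion $\cE_{\ba}^{\boxtimes m}\subseteq(U^*)^{\otimes m}\otimes\cO$ is an equality wherever no coordinate is a marked point. That open set contains the support $Z\times B$ of $\cD$.
\end{proof}

\section{Cohomology on Brill-Noether varieties}

We prove both main theorems for the Koszul complexes $K_{\ba}$, where no dimension hypothesis is needed. The two statements below are established in \S\ref{ss:window} and \S\ref{ss:recursion}. The results of the introduction are deduced in \S\ref{ss:proofs}.

\begin{thm}\label{thm:koszul}
Let $(X,p_1,\ldots,p_n)$ be any pointed curve, and let $\ba$ belong to $\bal$. The conclusions of Theorem~\ref{thm:main} hold with $H^q(Y,K_{\ba}\otimes\cW)$ in place of $H^q(\tG,\cW)$.
\end{thm}

\noindent Here $\Psi_A$ is defined on $Y$ by the same formula as before, followed by the map $\cO_Y\to K_{\ba}$.

For the second statement, let $\ba$ be arbitrary and let $\bde\in(\ZZ^{r+1})^n$. Define
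$$C(\ba,\bde)=K_{\ba}\otimes(\det\cV)^{-s}\otimes\cO(\bga),\qquad\mbox{where }\gamma^i_j=a^i_j+\delta^i_j-j,$$
and for $\bmu\in\Lambda$ define
$$c_{\bmu}(\ba,\bde)=\prod_i\det\left[\binom{\delta^i_j}{\mu^i_l+l-a^i_j}\right]_{j,l}.$$
Call the pair $(\ba,\bde)$ \emph{positive} if all $\delta^i_j\ge0$ and each $a^i+\delta^i$ is nondecreasing. Call it \emph{negative} if all $\delta^i_j\le0$ and each $\delta^i$ is nonincreasing.

\begin{thm}\label{thm:pairs}
Let the pointed curve be general. Let $(\ba,\bde)$ be positive and put $q=0$, or let it be negative and put $q=\rho_{\ba}$. For general $P\in\Pic^0(J)$, the complex $C(\ba,\bde)\otimes P$ has cohomology on $Y$ only in degree $q$. That group has a filtration whose quotients are the spaces $I(\bmu)$ for $\bmu\in\Lambda$, each occurring $(-1)^qc_{\bmu}(\ba,\bde)\ge0$ times.
\end{thm}

\subsection{Removing the injectivity condition}\label{ss:window}

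Let $\ba$ belong to $\bal$, and consider the equivariant bundle
$$\cR=(\det U^*)^s\otimes\Sch_\nu U^*\otimes\cO(\bal)$$
on $B$. Then $\cR\otimes\cL_A$ descends to $\cW$ on $Y$. Scalars in $\GL(U)$ act on $\cR$ with weight $-m$, since
$$m=(r+1)s+|\nu|+\textstyle\sum_i|\alpha^i|.$$

\begin{proposition}\label{prop:window}
Restriction from $T$ to $T^\circ$ induces an isomorphism
$$R\Gamma\big(J\times B,\Sym^m(\bE^\vee)\otimes\cL_A\otimes\cR\big)^{\GL(U)}\longrightarrow R\Gamma(Y,K_{\ba}\otimes\cW).$$
If $m<0$, the source is understood to be zero.
\end{proposition}

\begin{proof}
Let $K_T$ be the Koszul complex of the section of $\cB_{\ba}$ on $T$. Its pushforward along the affine map $T\to J\times B$ is
$$\Sym\cA^*\otimes\textstyle\bigwedge\cB_{\ba}^*=\bigoplus_{l\ge0}\Sym^l(\bE^\vee).$$
Scalars act on the $l$th summand with weight $l$. So the source in the proposition is the invariant part of $R\Gamma(T,K_T\otimes\cL_A\otimes\cR)$. Since $T^\circ\to Y$ is a torsor and taking invariants is exact, the target is the invariant part of the cohomology of the same complex on $T^\circ$.

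It suffices to compare the two for each term $\bigwedge^l\cB_{\ba}^*\otimes\cL_A\otimes\cR$, and indeed for each quotient of an equivariant filtration of such a term. By \eqref{eq:B}, we can take these quotients to have the form $P'\otimes R\otimes\cO(\bga)$. Here $P'$ is a line bundle on $J$, and
$$R=(\det U^*)^s\otimes\Sch_\nu U^*\otimes\bigotimes_{x\in D}{\textstyle\bigwedge^{l_x}}U,\qquad \gamma^i_j\ge\alpha^i_j-a^i_j=-j.$$
Since $\bigwedge^{l}U\otimes\det U^*=\bigwedge^{r+1-l}U^*$, the representation $R\otimes(\det U^*)^{b-s}$ is polynomial. By Lemma~\ref{lem:flag}, so is $H^\bullet(B,\cO(\bga))$. Hence every irreducible summand $\Sch_\kappa U^*$ of $R\otimes H^\bullet(B,\cO(\bga))$ has $\kappa_0\ge-(b-s)$.

Write $T=T_0\times B$ and $T^\circ=T_0^\circ\times B$, where $T_0$ is the total space of $U^*\otimes\cH$ over $J$. By the K\"unneth formula, it remains to show that
$$R\Gamma(T_0,P'\otimes\Sch_\kappa U^*)^{\GL(U)}\to R\Gamma(T_0^\circ,P'\otimes\Sch_\kappa U^*)^{\GL(U)}$$
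is an isomorphism for these $\kappa$. This may be checked over affine open subsets of $J$ on which $\cH$ and $P'$ are trivial. There it is Lemma~\ref{lem:grass}, because $\cH$ has rank $r+1+(b-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
If $m<0$, then $h^0(A)=0$ and Proposition~\ref{prop:window} gives the claim. Suppose $m\ge0$. The complex $\Sym^m(\bE^\vee)$ is the complex of $S_m$-coinvariants of $(\bE^\vee)^{\otimes m}$. The isomorphism of Proposition~\ref{prop:forget} is equivariant for $\GL(U)\times S_m$. By Lemma~\ref{lem:flag}, the bundle $\cR$ has no higher cohomology on $B$, and
$$\big(U^{\otimes m}\otimes H^0(B,\cR)\big)^{\GL(U)}=I(\bal,\nu).$$
Propositions~\ref{prop:window} and~\ref{prop:forget} and the K\"unneth formula therefore give
\begin{equation}\label{eq:key}
H^q(Y,K_{\ba}\otimes\cW)\cong\Big(I(\bal,\nu)\otimes H^q\big(J,(\bH^\vee)^{\otimes m}\otimes\cL_A\big)\Big)_{S_m}.
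\end{equation}
By Proposition~\ref{prop:regular}, the right side is zero in case (1). In case (2) it is $I(\bal,\nu)\otimes\bigwedge^qH^1(X,A)$.

In case (2), the same proposition shows that $\varphi\mapsto\varphi\otimes\ev_{(z_1,\ldots,z_m)}$ is an isomorphism from $I(\bal,\nu)$ onto the right side of \eqref{eq:key} for $q=0$. The image of $\varphi$ is represented by a section of $\Sym^m\cA^*\otimes\cL_A\otimes\cR$. As a function on $T$, this section sends $f$ to the image in $\cL_A\otimes\cR$ of $\varphi(f(z_1)\otimes\cdots\otimes f(z_m))$. Its restriction to $T^\circ$ descends to $\Psi_A(\varphi)$. So $\Psi_A$ is an isomorphism.
\end{proof}

\subsection{Changing the weights}\label{ss:recursion}

Fix a position $(i,j)$, and let $\eps\in(\ZZ^{r+1})^n$ be the corresponding unit vector.

\begin{lemma}\label{lem:triangle}
Suppose that $j=r$ or $a^i_j<a^i_{j+1}$. There is an exact triangle on $Y$,
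$$C(\ba,\bde-\eps)\otimes\cL_{p_i}^{-1}\longrightarrow C(\ba,\bde)\longrightarrow C(\ba+\eps,\bde-\eps)\xrightarrow{\ +1\ },$$
and $c_{\bmu}(\ba,\bde)=c_{\bmu}(\ba,\bde-\eps)+c_{\bmu}(\ba+\eps,\bde-\eps)$.
\end{lemma}

\begin{proof}
For a section $f$ of $\cE_{\ba}$, the coefficient of $t^{a^i_j}$ in $f|_{F^i_j}$ vanishes on $F^i_{j+1}$. Taking this coefficient identifies $\cE_{\ba}/\cE_{\ba+\eps}$ with $(\cQ^i_j)^{-1}$ on $\{p_i\}\times B$. So there is an exact sequence
$$0\to\cB_{\ba}^*\to\cB_{\ba+\eps}^*\to\cQ^i_j\otimes\cL_{p_i}^{-1}\to0,$$
whose first map commutes with the maps to $\cO_Y$. Taking exterior powers gives an exact sequence of complexes
$$0\to K_{\ba}\to K_{\ba+\eps}\to K_{\ba}\otimes\cQ^i_j\otimes\cL_{p_i}^{-1}[1]\to0.$$
Twisting and rotating yields the triangle. The last claim is Pascal's rule, applied to row $j$ of the $i$th determinant.
\end{proof}

We say that $(\ba,\bde)$ has a \emph{collision} if $a^i_j=a^i_{j+1}$ and $\delta^i_j=\delta^i_{j+1}$ for some $i$ and some $j<r$.

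\begin{lemma}\label{lem:collision}
Suppose that $(\ba,\bde)$ has a collision, or that $a^i_r>d$ for some $i$. Then $C(\ba,\bde)\otimes P$ has no cohomology for any $P\in\Pic^0(J)$, and $c_{\bmu}(\ba,\bde)=0$ for all $\bmu\in\Lambda$.
\end{lemma}

\begin{proof}
Suppose there is a collision at $(i,j)$. The definition of $\cE_{\ba}$ then does not involve $F^i_{j+1}$. So $K_{\ba}$ is pulled back along the $\PP^1$-bundle that forgets this subspace. On the fibers, $\cO(\bga)$ has degree $\gamma^i_{j+1}-\gamma^i_j=-1$. The derived pushforward is therefore zero. Also, two rows of the $i$th determinant are equal.

If $a^i_r>d$, the section of $\cB_{\ba}$ has no zeros on $Y$, so $K_{\ba}$ is exact. Row $r$ of the $i$th determinant vanishes, since $\mu^i_l+l\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We use induction on $\sum\delta^i_j$ for positive pairs, and on $\sum(d-a^i_j-\delta^i_j)$ for negative pairs. By Lemma~\ref{lem:collision}, we may assume that there is no collision and that all $a^i_j\le d$. The relevant sum is then nonnegative. Only finitely many pairs, and finitely many translates of $P$, occur in the induction. So one general $P$ serves for all of them.

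\emph{Case 1: $\bde=0$.} Each $a^i$ is strictly increasing, so $\ba$ belongs to some tuple $\bal'$. The number $c_{\bmu}(\ba,0)$ is $1$ if $\bmu=\bal'$ and $0$ otherwise. If $\rho_{\ba}<0$, then $K_{\ba}$ is exact by Theorem~\ref{thm:eh}. Otherwise write $P=\cL_A$, where $A$ is a general divisor class of degree $g-\rho_{\ba}$. If $\rho_{\ba}>0$, then $h^0(A)=0$. If $\rho_{\ba}=0$, then $A$ is represented by a nonspecial sum of distinct unmarked points. Theorem~\ref{thm:koszul}, with $\nu=0$, gives no cohomology in the first situation and $I(\bal')$ in degree $0$ in the second.

\emph{Case 2: the pair is positive and $\bde\ne0$.} Choose $(i,j)$ with $\delta^i_j$ maximal. Suppose $j<r$ and $a^i_j=a^i_{j+1}$. Then positivity gives $\delta^i_{j+1}\ge\delta^i_j$, and maximality gives a collision. So Lemma~\ref{lem:triangle} applies. If $j>0$, then $a^i_{j-1}\le a^i_j$ and $\delta^i_{j-1}\le\delta^i_j$, and at least one of these inequalities is strict.

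Hence $(\ba,\bde-\eps)$ and $(\ba+\eps,\bde-\eps)$ are both positive. By induction, the outer terms of the triangle have cohomology only in degree $0$. The same is true of the middle term, whose $H^0$ is an extension of the other two. The multiplicities add, as the identity in Lemma~\ref{lem:triangle} requires.

\emph{Case 3: the pair is negative and $\bde\ne0$.} Choose $i$ with $\delta^i_r<0$, and let $j$ be the smallest index with $\delta^i_j=\delta^i_r$. If $j<r$, then $\delta^i_{j+1}=\delta^i_j$, so $a^i_j<a^i_{j+1}$. Both $(\ba,\bde+\eps)$ and $(\ba+\eps,\bde)$ are negative, and Lemma~\ref{lem:triangle} gives a triangle
$$C(\ba,\bde)\otimes P\longrightarrow C(\ba,\bde+\eps)\otimes P'\longrightarrow C(\ba+\eps,\bde)\otimes P'\xrightarrow{\ +1\ },$$
where $P'=P\otimes\cL_{p_i}$. By induction, the second term has cohomology only in degree $q=\rho_{\ba}$, and the third only in degree $q-1$. So the first has cohomology only in degree $q$, and there is an exact sequence
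$$0\to H^{q-1}\big(C(\ba+\eps,\bde)\otimes P'\big)\to H^q\big(C(\ba,\bde)\otimes P\big)\to H^q\big(C(\ba,\bde+\eps)\otimes P'\big)\to0.$$
The multiplicity of $I(\bmu)$ in the middle term is
$$(-1)^{q-1}c_{\bmu}(\ba+\eps,\bde)+(-1)^qc_{\bmu}(\ba,\bde+\eps)=(-1)^qc_{\bmu}(\ba,\bde).$$
This completes the induction.
\end{proof}

\subsection{Proof of the main theorems}\label{ss:proofs}

Let $\ba$ belong to $\bal$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:basis}]
Since $\dim\tG\le\rho$, the complex $K_{\ba}$ resolves $\cO_{\tG}$. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:koszul}. For the corollary, take $\nu=0$. A line bundle on a finite scheme is trivial, so $H^0(\tG,\cM\otimes\cL_A)$ is free of rank one over the coordinate ring. If $\tG$ is reduced, the evaluations at its points form a basis of the dual space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chambers}]
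By Lemma~\ref{lem:general}, the complex $C(\ba,\bde)$ resolves $\cM(\bde)$. The pair $(\ba,\bde)$ is positive in case (1) and negative in case (2), so Theorem~\ref{thm:pairs} applies. Both sides of the formula for $\chi$ are polynomials in $\bde$, the left side by Riemann-Roch on $Y$. They agree on the Zariski dense set of weights in (1), so they agree everywhere.
\end{proof}

We record two consequences. The first concerns the varieties $G=G^{r,\alpha,\beta}_d(X,p,q)$ of \cite{cp}, where $\bal=(\alpha,\beta)$. Let $\sigma$ be the skew shape whose row $y$, for $0\le y\le r$, occupies the columns $-\alpha_y\le x<s+\beta_{r-y}$. The main theorem of \cite{cp} says that, on a general twice-marked curve, $(-1)^{g-|\sigma|}\chi(G,\cO_G)$ is the number of standard set-valued tableaux on $\sigma$ with entries $1,\ldots,g$.

\begin{corollary}\label{cor:cp}
Let $(X,p,q)$ be general, and suppose $d\le g+r$. For general $P\in\Pic^0(J)$, the only cohomology of $P$ on $G$ is $H^\rho(G,P)$. This group has a filtration by skew Specht modules of $S_g$, with the multiplicities of Theorem~\ref{thm:chambers}. Its dimension is the number of standard set-valued tableaux on $\sigma$ with entries $1,\ldots,g$.
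\end{corollary}

\begin{proof}
Adding the base divisor $sp$ replaces $d$ by $d+s$ and each $\alpha_j$ by $\alpha_j+s$. It changes neither $G$ nor $\rho$, and it translates $\sigma$. So we may assume $s=0$. Then $\cM(-\bal)=\cO_{\tG}$, and $\bde=-\bal$ lies in chamber (2). Lemma~\ref{lem:general} carries the conclusion of Theorem~\ref{thm:chambers} from $\tG$ to $G$.

For $\bmu\in\Lambda$ we have
$$I(\bmu)=\Hom_{\GL(U)}\big((\Sch_{\mu^1}U^*)^*\otimes(U^*)^{\otimes g},\ \Sch_{\mu^2}U^*\big).$$
By Schur-Weyl duality, this is the skew Specht module whose row $y$ occupies the columns $-\mu^1_y\le x<\mu^2_{r-y}$. Finally, $\rho=g-|\sigma|$ and $\chi(G,P)=\chi(G,\cO_G)$, so the dimension is given by \cite{cp}.
\end{proof}

\begin{example}
Take $(g,r,d)=(5,1,4)$ with no ramification, so that $G$ is a curve of genus $11$. After adding base points we have $\alpha=(2,2)$ and $\beta=(0,0)$. The only contributing tuple is $\bmu=((2,3),(0,0))$, and $c(\bmu)=-2$. So $H^1(G,P)$ is an extension of two copies of the five-dimensional module $S^{(3,2)}$. This agrees with $\chi(G,\cO_G)=-10$.
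\end{example}

The second consequence removes the bound on $|\nu|$ for a general curve without marked points.

\begin{corollary}
Let $X$ be general, let $d\le g+r$, and let $\nu$ be any partition with at most $r+1$ parts. For general $P\in\Pic^0(J)$, the bundle $(\det\cV)^{-s}\otimes\Sch_\nu\cV^*\otimes P$ on $G^r_d(X)$ has no higher cohomology. Its space of sections is filtered by the Specht modules $S^{\mu+(s,\ldots,s)}$, for partitions $\mu$ of $\rho$ with at most $r+1$ parts, with multiplicities
$$\det\left[\binom{\nu_j+j}{\mu_l+l}\right]_{0\le j,l\le r}.$$
\end{corollary}

\begin{proof}
Mark one general point, and apply Theorem~\ref{thm:pairs} to the positive pair given by $a_j=0$ and $\delta_j=\nu_j+j$. The complex $K_{\ba}$ resolves the structure sheaf of the flag bundle of $\cV$ over $G^r_d(X)$. By Lemma~\ref{lem:flag}, the derived pushforward of $\cO(\nu)$ to $G^r_d(X)$ is $\Sch_\nu\cV^*$. Every $\mu$ in the statement lies in $\Lambda$, since $\rho\le g-s=d-r$.
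\end{proof}

\subsection{Residual series}

We end by identifying the basis dual to that of Corollary~\ref{cor:basis} when there are no marked points. The argument adapts the determinant pairing of \cite{belkale}.

Suppose that $n=0$, that $g=(r+1)s>0$, and that all Petri maps of $X$ are injective. Then $G^r_d(X)$ is finite and reduced, and it consists of complete series. The residual series $|\omega_X\otimes L^{-1}|$ have rank $s-1$. Let $U'=k^s$, and let $I$ and $I'$ be the multiplicity spaces for the original and the residual series. The exterior product
$$(U^*\otimes U'^*)^{\otimes g}\to\textstyle\bigwedge^g(U^*\otimes U'^*)=(\det U^*)^s\otimes(\det U'^*)^{r+1}$$
is an element $\theta\in I\otimes I'$, which we regard as a pairing of $I^*$ with $I'^*$. Fix a reduced nonspecial divisor $A=z_1+\cdots+z_g$. Write $\psi_L\in I^*$ and $\psi'_L\in I'^*$ for the functionals of $L$ and of $\omega_X\otimes L^{-1}$.

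\begin{proposition}
For $L,L'\in G^r_d(X)$, we have $\theta(\psi_L,\psi'_{L'})=0$ if $L\ne L'$. The value $\theta(\psi_L,\psi'_L)$ is the determinant of the Petri map of $L$, multiplied by the determinant of $H^0(\omega_X)\to\omega_X|_A$. In particular it is nonzero, so the two bases are dual up to scalars.
\end{proposition}

\begin{proof}
By definition, $\theta(\psi_L,\psi'_{L'})$ is the determinant of the composite
$$H^0(L)\otimes H^0(\omega_X\otimes L'^{-1})\to H^0(\omega_X\otimes L\otimes L'^{-1})\to(\omega_X\otimes L\otimes L'^{-1})|_A.$$
The outer spaces have dimension $g$. If $L\ne L'$, the middle space has dimension $g-1$, so the determinant is zero. If $L=L'$, the two maps are those in the statement, and both are isomorphisms.
\end{proof}

\end{document}
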